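\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Cg}{\mathfrak{C}}
\newcommand{\Dg}{\mathfrak{D}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Generalized elements, the five-term identity and deformations of pseudofunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Elgueta's theorem that the obstruction to extending an $n^{th}$-order deformation of a $K$-linear pseudofunctor $\F$ is a 3-cocycle, and that an extension exists when its class vanishes. We first observe that the 2-morphisms with codomain of the form $\F(f)$ make up an ordinary associative algebra, on which the cochains of $\F$ act faithfully. The cocycle condition is then one coefficient of the five-term identity satisfied by the associator of any bilinear product. The same algebra takes care of the unit axioms. No coherence theorem, deviation calculus or pre-Lie structure is used, and $\F$ need not be unitary.
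\end{abstract}

\section{Introduction}

A $K$-linear pseudofunctor $\F$ comes with 2-isomorphisms comparing $\F(g)\circ\F(f)$ with $\F(g\circ f)$ and $\F(\id)$ with $\id$. One may deform these while leaving everything else fixed. Elgueta \cite{E1} attached to this problem a complex $X^\bullet(\F)$, a many-object version of the complex of Davydov \cite{D} and Yetter \cite{Y}. The main theorem of the sequel \cite[Theorem 8.1]{E2} answers a question left open in \cite{E1}: for unitary $\F$, the obstruction to extending a deformation by one order is a 3-cocycle, and an extension exists if this cocycle is a coboundary. Our aim is to give an elementary proof of that theorem.

There are two established methods for results of this kind. For monoidal functors, Yetter \cite[\S 3]{Y} uses Epstein's coherence theorem to show that the cochains form a pre-Lie system, and then appeals to Gerstenhaber's computation \cite[\S 5, Proposition 3]{G2}, which rests on the calculus of \cite{G1}. (See \cite{Ma} and \cite[\S 2.3]{FGSW} for later accounts of the monoidal case.) Elgueta instead extends the deviation calculus of Markl and Stasheff \cite{MS} to $K$-linear categories. He assembles a cube of natural transformations from the cofaces of a 2-cosemisimplicial object, and compares the deviations of its two halves. The polygonal method of \cite{SY} is of a similar nature.

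Both methods rebuild, in a categorical setting, a tool first made for algebras. We show that this can be avoided, because $X^\bullet(\F)$ sits inside the Hochschild complex of an ordinary algebra $A$, compatibly with substitution of cochains. Proving this takes one application of the interchange law. After that, the cocycle condition amounts to the cancellation in pairs of ten products of four elements of $A$. The algebra also gives a quick construction of the unit constraints of the extended deformation, a point not discussed in the proof in \cite{E2}.

The two facts about algebras that we use are classical, and both are proved below. One is the five-term, or Teichm\"uller, identity for associators (see \cite[\S 1]{R}). Applying it to obstructions is the elementwise form of the familiar Bianchi identity argument. The other is that a deformation of a unital algebra has a unit (see \cite{GS}). Our contribution is the reduction to these facts by means of $A$. Its construction combines generalized elements, as in the Yoneda lemma, with the standard device of summing hom-modules into a single ring \cite{Mi}, \cite{GS}. The closest precedent we know is due to Maszczyk \cite{Ma}. He writes the cochains of a monoidal functor elementwise, as a shorthand, and maps them to the Hochschild complex of the image of the unit object. That map retains only one component of a cochain, whereas ours is injective.

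Sections 2 and 3 fix the notation and recall the complex and the obstruction. The algebra is constructed in Section 4, and the theorem is proved in Section 5. Only definitions are taken from \cite{E1} and \cite{E2}.

\section{Preliminaries}

Throughout, $K$ is a commutative ring, and $\Cg$, $\Dg$ are $K$-linear 2-categories. This means that they are strict, that their hom-categories are $K$-linear, and that horizontal composition is $K$-bilinear. We take them to be small, enlarging the universe if necessary.

It is convenient to write horizontal composites in the order in which they are traversed. Thus $fg$ stands for the 1-morphism $g\circ f$, and $\alpha\otimes\beta$ for the 2-morphism $\beta\circ\alpha$. A \emph{path} is a sequence $(f_1,\dots,f_p)$ of 1-morphisms for which $f_1\cdots f_p$ is defined. Vertical composition is written with a dot, in the usual order, so the interchange law reads
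\[
(\alpha\cdot\alpha')\otimes(\beta\cdot\beta')=(\alpha\otimes\beta)\cdot(\alpha'\otimes\beta').
\]

\begin{defn}
A \emph{$K$-linear pseudofunctor} $\F:\Cg\to\Dg$ consists of a map on objects, $K$-linear functors $\Cg(X,Y)\to\Dg(\F X,\F Y)$, and 2-isomorphisms
\[
\widehat\F(f,g):\F(f)\F(g)\Rightarrow\F(fg),\qquad
\F_0(X):\F(\id_X)\Rightarrow\id_{\F X},
\]
the former natural in $f$ and $g$. The pair $(\mu,\nu)=(\widehat\F,\F_0)$ must satisfy
\begin{gather}
\mu(fg,k)\cdot(\mu(f,g)\otimes 1_{\F(k)})=\mu(f,gk)\cdot(1_{\F(f)}\otimes\mu(g,k)),\tag{A1}\\
\mu(\id_X,f)=\nu(X)\otimes 1_{\F(f)},\qquad \mu(f,\id_Y)=1_{\F(f)}\otimes\nu(Y)\tag{A2}
\end{gather}
for all paths $(f,g,k)$ and all $f:X\to Y$, respectively. One calls $\F$ \emph{unitary} if every $\F_0(X)$ is an identity.
\end{defn}

We fix such an $\F$, not necessarily unitary, and put $\mu_0=\widehat\F$ and $\nu_0=\F_0$. For a $K$-module $M$, we write $M[h]_n=M[h]/h^{n+1}M[h]$. Multilinear operations are extended to these modules linearly in $h$, without change of notation.

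\section{Deformations of a $K$-linear pseudofunctor and their complex}

For $p\ge1$, let $X^p(\F)$ be the $K$-module of families of 2-morphisms
\[
\phi(f_1,\dots,f_p):\F(f_1)\cdots\F(f_p)\Rightarrow\F(f_1\cdots f_p),
\]
indexed by the paths of length $p$ in $\Cg$ and natural in each $f_j$. For $p\le 0$, put $X^p(\F)=0$. Given $\phi\in X^p(\F)$, $\psi\in X^q(\F)$ and $1\le i\le p$, put $r=p+q-1$ and define $\phi\circ_i\psi\in X^r(\F)$ by
\begin{multline}\label{subst}
(\phi\circ_i\psi)(f_1,\dots,f_r)\\
=\phi(f_1,\dots,f_i\cdots f_{i+q-1},\dots,f_r)\cdot\bigl(1\otimes\psi(f_i,\dots,f_{i+q-1})\otimes1\bigr).
\end{multline}
This family is natural, being a composite of natural transformations. In this notation, (A1) reads $\mu\circ_1\mu=\mu\circ_2\mu$. The coboundary of $\phi\in X^p(\F)$ is
\begin{equation}\label{delta}
\delta\phi=\mu_0\circ_2\phi+\sum_{i=1}^p(-1)^i\,\phi\circ_i\mu_0+(-1)^{p+1}\mu_0\circ_1\phi .
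\end{equation}

This is the complex of \cite{E2}. There, each term of $\delta\phi$ is ``padded'' with structural isomorphisms of $\F$ to give it the right domain and codomain. A single instance of $\widehat\F$ does this for each term, and \eqref{delta} writes it out.\footnote{Our signs are those of \cite[Sections 5, 6 and 8]{E2}. In the formula displayed in \cite[Section 3]{E2}, the two outer terms appear interchanged.}

\begin{defn}
Let $n\geq 1$. A (purely pseudofunctorial) \emph{$n^{th}$-order deformation} of $\F$ is a pair
\[
\mu=\mu_0+\mu_1h+\dots+\mu_nh^n,\qquad \nu=\nu_0+\nu_1h+\dots+\nu_nh^n,
\]
with $\mu_j\in X^2(\F)$ and $\nu_j(X):\F(\id_X)\Rightarrow\id_{\F X}$, which satisfies (A1) and (A2) modulo $h^{n+1}$. An \emph{extension} of it is a deformation of order $n+1$ which reduces to $(\mu,\nu)$ modulo $h^{n+1}$. Its \emph{obstruction} \cite[(8.2)]{E2} is
\begin{equation}\label{obs}
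\Psi=\sum_{\substack{p+q=n+1\\ 1\le p,q\le n}}(\mu_p\circ_1\mu_q-\mu_p\circ_2\mu_q)\ \in X^3(\F).
\end{equation}
\end{defn}

The components of $\mu$ and $\nu$ are automatically invertible, since their constant terms are invertible and $h$ is nilpotent.

\section{Algebra of a pseudofunctor and the deformation complex}

For 1-morphisms $f:X\to Y$ in $\Cg$ and $u:\F X\to\F Y$ in $\Dg$, let $A(f,u)$ be the $K$-module of 2-morphisms $u\Rightarrow\F(f)$. We think of these as generalized elements of $\F(f)$, and set
\[
A=\bigoplus_{f,u}A(f,u).
\]
A cochain $\phi\in X^p(\F)$ determines a multilinear map $\bar\phi:A^p\to A$. For $x_j\in A(f_j,u_j)$, its value is
\[
\bar\phi(x_1,\dots,x_p)=\phi(f_1,\dots,f_p)\cdot(x_1\otimes\dots\otimes x_p)\ \in A(f_1\cdots f_p,\,u_1\cdots u_p)
\]
if $(f_1,\dots,f_p)$ is a path, and zero otherwise.

\begin{lem}\label{embed}
The linear map $\phi\mapsto\bar\phi$ is injective, and
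\[
\overline{\phi\circ_i\psi}\,(x_1,\dots,x_r)=\bar\phi\bigl(x_1,\dots,\bar\psi(x_i,\dots,x_{i+q-1}),\dots,x_r\bigr).
\]
\end{lem}

\begin{proof}
Evaluating $\bar\phi$ at the elements $1_{\F(f_j)}\in A(f_j,\F(f_j))$ returns $\phi(f_1,\dots,f_p)$, which proves injectivity. For the formula, let $x_j\in A(f_j,u_j)$. Both sides vanish unless $(f_1,\dots,f_r)$ is a path. If it is one, the interchange law gives
\begin{multline*}
x_1\otimes\dots\otimes\bar\psi(x_i,\dots,x_{i+q-1})\otimes\dots\otimes x_r\\
=\bigl(1\otimes\psi(f_i,\dots,f_{i+q-1})\otimes1\bigr)\cdot(x_1\otimes\dots\otimes x_r).
\end{multline*}
Now compose with $\phi(f_1,\dots,f_i\cdots f_{i+q-1},\dots,f_r)$ and compare with \eqref{subst}.
\end{proof}

Applying the lemma to (A1) and to \eqref{delta}, we obtain the following.

\begin{cor}
The product $xy=\bar\mu_0(x,y)$ on $A$ is associative, and
\begin{equation}\label{hoch}
\begin{split}
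\overline{\delta\phi}\,(x_1,\dots,x_{p+1})={}&x_1\,\bar\phi(x_2,\dots,x_{p+1})
+\sum_{i=1}^p(-1)^i\bar\phi(\dots,x_ix_{i+1},\dots)\\
&+(-1)^{p+1}\bar\phi(x_1,\dots,x_p)\,x_{p+1}.
\end{split}
\end{equation}
Thus $X^\bullet(\F)$ is a subcomplex of the Hochschild complex of $A$. In particular, $\delta^2=0$.
\end{cor}

The next lemma shows that the unit axioms impose no condition on $\mu$. It is not needed for the cocycle condition.

\begin{lem}\label{unit}
Let $\mu\in X^2(\F)[h]_n$ have constant term $\mu_0$ and satisfy {\rm(A1)}. Then, modulo $h^{n+1}$, there is exactly one $\nu$ with constant term $\nu_0$ such that $(\mu,\nu)$ satisfies {\rm(A2)}.
\end{lem}

\begin{proof}
By Lemma~\ref{embed}, the product $x*y=\bar\mu(x,y)$ on $A[h]_n$ is associative. Giving $\nu(X)$ is the same as giving its inverse $\varepsilon_X\in A(\id_X,\id_{\F X})[h]_n$, which may be any element with constant term $e_X=\nu_0(X)^{-1}$. In these terms, (A2) says that
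\begin{equation}\label{U}
\varepsilon_X*x=x=x*\varepsilon_Y\qquad\text{whenever } f:X\to Y \text{ and } x\in A(f,u)[h]_n .
\end{equation}
Indeed, (A2) gives $\varepsilon_X*x=(\nu(X)\otimes1)\cdot(\varepsilon_X\otimes x)=x$. Conversely, taking $x=1_{\F(f)}$ in \eqref{U} gives $\mu(\id_X,f)=(\varepsilon_X\otimes1)^{-1}=\nu(X)\otimes1$. The other side is symmetric.

In particular, (A2) for $\F$ itself gives $e_Xx=x=xe_Y$. The endomorphisms $x\mapsto e_X*x$ and $x\mapsto x*e_Y$ of $A(f,u)[h]_n$ are therefore the identity modulo $h$, and so are bijective.

Condition \eqref{U} requires $e_X*\varepsilon_X=e_X$. By bijectivity, this equation has exactly one solution $\varepsilon_X\in A(\id_X,\id_{\F X})[h]_n$, and its constant term is $e_X$. For this solution, associativity gives $e_X*(\varepsilon_X*x)=e_X*x$, whence $\varepsilon_X*x=x$. It follows that $(x*\varepsilon_Y)*e_Y=x*(\varepsilon_Y*e_Y)=x*e_Y$, whence $x*\varepsilon_Y=x$.
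\end{proof}

\section{Higher-order obstructions}

We can now prove the theorem. For $K$ a field and $\F$ unitary, it gives \cite[Theorem 8.1]{E2}.

\begin{thm}\label{main}
Let $\F$ be a $K$-linear pseudofunctor, and let $(\mu,\nu)$ be a purely pseudofunctorial $n^{th}$-order deformation of $\F$. Then its obstruction $\Psi$ is a 3-cocycle of $X^\bullet(\F)$. The deformation extends to order $n+1$ if and only if the class of $\Psi$ in $H^3(X^\bullet(\F))$ is zero.
\end{thm}

\begin{proof}
We work modulo $h^{n+2}$. For $\phi\in X^2(\F)$, put
\[
\mu'=\mu_0+\dots+\mu_nh^n+\phi\,h^{n+1}.
\]
In $\mu'\circ_1\mu'-\mu'\circ_2\mu'$, the coefficients of $1,h,\dots,h^n$ vanish by (A1) for $\mu$. The coefficient of $h^{n+1}$ is $\Psi+\mu_0\circ_1\phi+\phi\circ_1\mu_0-\mu_0\circ_2\phi-\phi\circ_2\mu_0$. Hence
\begin{equation}\label{defect}
\mu'\circ_1\mu'-\mu'\circ_2\mu'=(\Psi-\delta\phi)\,h^{n+1}.
\end{equation}

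To see that $\Psi$ is a cocycle, take $\phi=0$ and consider the product $x*y=\overline{\mu'}(x,y)$ on $A[h]_{n+1}$. By \eqref{defect} and Lemma~\ref{embed}, its associator is
\[
[x,y,z]:=(x*y)*z-x*(y*z)=\bar\Psi(x,y,z)\,h^{n+1}.
\]
As for any bilinear product, we have
\begin{align*}
x*[y,z,w]&=x*((y*z)*w)-x*(y*(z*w)),\\
-[x*y,z,w]&=(x*y)*(z*w)-((x*y)*z)*w,\\
{}[x,y*z,w]&=(x*(y*z))*w-x*((y*z)*w),\\
-[x,y,z*w]&=x*(y*(z*w))-(x*y)*(z*w),\\
{}[x,y,z]*w&=((x*y)*z)*w-(x*(y*z))*w.
\end{align*}
Each bracketing occurs on the right once with each sign, so the five left-hand sides add up to zero. This is the five-term identity. Now let $x,y,z,w\in A$. Every associator carries the factor $h^{n+1}$, so each $*$ displayed on the left may be replaced by the undeformed product. The coefficient of $h^{n+1}$ in the sum is therefore
\[
x\bar\Psi(y,z,w)-\bar\Psi(xy,z,w)+\bar\Psi(x,yz,w)-\bar\Psi(x,y,zw)+\bar\Psi(x,y,z)w=0 .
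\]
By \eqref{hoch} this says that $\overline{\delta\Psi}=0$, and Lemma~\ref{embed} gives $\delta\Psi=0$.

Finally, \eqref{defect} shows that $\mu'$ satisfies (A1) exactly when $\delta\phi=\Psi$. So an extension can exist only if $\Psi$ is a coboundary. Conversely, if $\delta\phi=\Psi$, Lemma~\ref{unit} at order $n+1$ completes $\mu'$ to a deformation $(\mu',\nu')$. By the uniqueness in that lemma at order $n$, the family $\nu'$ reduces to $\nu$. Thus $(\mu',\nu')$ is an extension of $(\mu,\nu)$.
\end{proof}

\begin{rem}
The five associators above correspond to five faces of the cube in \cite[Section 8]{E2}. The sixth face, which commutes by the interchange law, needs no separate treatment here. In $A$ it only says that $(x*y)*(z*w)$ does not depend on which bracket is computed first.
\end{rem}

\begin{rem}
If $\F$ is unitary, an extension can be chosen with $\nu'_{n+1}=0$ whenever one exists. Hence the theorem also holds if all deformations are required to be unitary. Indeed, given an extension $(\mu',\nu')$ as above, define $\theta\in X^1(\F)$ by $\theta(f)=\nu'_{n+1}(X)\otimes1_{\F(f)}$ for $f:X\to Y$. By \eqref{delta} and (A2),
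\begin{align*}
\delta\theta(\id_X,f)&=\nu'_{n+1}(X)\otimes1_{\F(f)}=\phi(\id_X,f),\\
\delta\theta(f,\id_Y)&=1_{\F(f)}\otimes\nu'_{n+1}(Y)=\phi(f,\id_Y).
\end{align*}
It therefore suffices to replace $\phi$ by $\phi-\delta\theta$, which has the same coboundary.
\end{rem}

\end{document}
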